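# A short proof of the Bradač–Janzer–Sarkar bound for the Erdős–Rogers function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradač, Janzer and Sarkar proved that $f_{\ell,s}(n)\le n^{\ell/(2s-\ell)}(\log n)^{\alpha(\ell,s)}$ for all $2\le \ell<s$. We give a short proof, with the logarithmic factor $O((\log n)^3)$. Their long inductive construction of well-distributed cliques is replaced by one random experiment: choose a random chain of subspaces and take one vertex for each member of the chain. The analysis uses only the expander mixing lemma and the second moment method.

## 1. Introduction

For $2\le\ell<s$, the Erdős–Rogers function $f_{\ell,s}(n)$ is the largest $m$ such that every $K_s$-free graph on $n$ vertices has a $K_\ell$-free induced subgraph on $m$ vertices [7].

Krivelevich [10] proved $f_{\ell,s}(n)\le n^{\ell/(s+1)+o(1)}$, and Sudakov [15] proved $f_{\ell,s}(n)\ge n^{\ell/(2s)+O_\ell(s^{-2})}$. Bradač [4] determined the exponent of the off-diagonal Ramsey numbers, showing that $f_{2,s}(n)=n^{1/(s-1)+o(1)}$; see [13] for the sharp logarithmic exponent. He deduced that $f_{\ell,s}(n)\le n^{(\ell-1)/(s-1)+o(1)}$. Using the same graph, Bradač, Janzer and Sarkar [5, Theorem 1.3] then proved
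$$f_{\ell,s}(n)\le n^{\ell/(2s-\ell)}(\log n)^{\alpha}\qquad\text{for some }\alpha=\alpha(\ell,s).$$
Together with Sudakov's bound, this gives $f_{\ell,s}(n)=n^{\ell/(2s)+O_\ell(s^{-2})}$. Better upper bounds are known when $s$ is close to $\ell$ [8, 9, 11].

The proof in [5] is the only one we know of for general $\ell$ and $s$. We give a much shorter proof of the following statement.

**Theorem 1.** For all $2\le\ell<s$ there is $C=C(\ell,s)$ such that, for all $n\ge3$,
$$f_{\ell,s}(n)\le C\,n^{\ell/(2s-\ell)}(\log n)^3 .$$

Logarithms are natural. Since $\log3>1$, the constant can be absorbed into the power of $\log n$, so Theorem 1 contains the theorem of [5].

**What is borrowed.** We use Bradač's graph and the outer scheme of [5]. That scheme passes to a vertex set with controlled degrees, finds well-distributed copies of $K_\ell$ in it, applies hypergraph containers [3, 14], and takes a random induced subgraph as in [2, 12]. The only non-elementary result we quote is a general container theorem. No result of [4] or [5] is assumed, even for $\ell=2$.

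**What is new.** The difficulty in [5] lies in finding the well-distributed cliques, which occupies its Sections 4–6. There, cliques are grown two vertices at a time while many common neighbourhoods and their exceptional subsets are tracked. Odd and even $\ell$ are treated separately, and Bradač's count of independent sets is an input.

We replace all of this by Proposition 2 below. The vertices of the graph are incident point–hyperplane pairs $(a,B)$. Suppose that $F_1\subset\dots\subset F_\ell$ are subspaces and that $a_i\subseteq F_i\subseteq B_i$ for each $i$. Then all the incidences $a_i\subseteq B_j$ $(i<j)$ required of a clique hold automatically. If the chain is uniformly random, the codegree bounds reduce to counting subspaces.

The argument also gives an absolute logarithmic exponent, and it works for every ordering of the vertices.

**Conventions.** We fix $2\le\ell<s$ and let $q$ be a large prime. Asymptotic notation refers to $q\to\infty$, and all implied constants and rates depend only on $\ell$ and $s$.

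## 2. The graph

Let $V=\mathbb F_q^s$. A *point* is a subspace of dimension $1$, and a *hyperplane* is a subspace of codimension $1$. A space of dimension $d\ge1$ has $\theta_d=(q^d-1)/(q-1)\sim q^{d-1}$ points, and equally many hyperplanes.

A *flag* is a pair $(a,B)$ consisting of a point and a hyperplane of $V$ with $a\subseteq B$. The set $\Phi$ of flags has size $\theta_s\theta_{s-1}\sim q^{2s-3}$. Fix any linear order on $\Phi$. Bradač's graph $\Gamma$ has vertex set $\Phi$, and
$$(a,B)<(a',B')\ \text{ are adjacent}\quad\Longleftrightarrow\quad a\subseteq B'\ \text{ and }\ a'\not\subseteq B .$$

If $(a_1,B_1)<\dots<(a_j,B_j)$ is a clique, then $B_t$ contains $a_1,\dots,a_t$ but not $a_{t+1}$. Hence
$$A_t:=a_1+\dots+a_t\ \text{ has dimension }t\text{ and lies in }B_t\qquad(1\le t\le j).\tag{1}$$
In particular $j\le s-1$, so **$\Gamma$ is $K_s$-free**.

The *degree* of a point or hyperplane in a set $Y\subseteq\Phi$ is the number of flags of $Y$ having it as a coordinate. Let $D(Y)$ be the maximum degree of a point, and $D^*(Y)$ the maximum degree of a hyperplane. Our main task is to prove the following.

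**Proposition 2.** Let $Y\subseteq\Phi$ satisfy $|Y|\ge q^{s+\ell-3}\log q$ and $D(Y)D^*(Y)\le64|Y|/q$. Then there is a random $\ell$-clique $Q$ of $\Gamma[Y]$ such that, for every set $S$ of $j$ vertices with $2\le j\le\ell$,
$$\mathbb P(S\subseteq Q)=O\big(q^{\binom j2}|Y|^{-j}\big).$$

## 3. Three short lemmas

### Expander mixing

We recall the standard spectral calculation (see [1]). Let $M$ be the point–hyperplane incidence matrix and $J$ the all-ones matrix. All row and column sums of $M$ equal $\theta_{s-1}$, and $MM^{\mathsf T}=\theta_{s-2}J+q^{s-2}\mathrm{Id}$. Therefore
$$M=\rho J+R,\qquad \rho=\frac{\theta_{s-1}}{\theta_s}\le\frac1q,\qquad \rho\sim\frac1q,\qquad \|R\|=\lambda:=q^{s/2-1},\tag{2}$$
where $\|R\|$ is the operator norm.

The first lemma supplies the degree hypothesis of Proposition 2. It is a version of [5, Corollary 4.8].

**Lemma 3.** Every $X\subseteq\Phi$ with $|X|\ge q^{s-1}\log^2q$ has a subset $U$ with $|U|=\Omega(|X|/\log q)$ and $D(U)D^*(U)\le32|U|/q$.

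*Proof.* By dyadic pigeonholing, there is $\Delta$ such that the set $\mathcal P$ of points with degree in $(\Delta/2,\Delta]$ accounts for $x=\Omega(|X|/\log q)$ flags of $X$. Call this set of flags $X'$. Then $x\ge q^{s-1}$ and $|\mathcal P|\le2x/\Delta$.

Let $\mathcal B$ be the set of hyperplanes of degree greater than $16x/(q\Delta)$ in $X'$. Then $|\mathcal B|\le q\Delta/16$, so $|\mathcal P||\mathcal B|\le qx/8$. By (2), the number of flags in $\mathcal P\times\mathcal B$ is at most
$$\rho|\mathcal P||\mathcal B|+\lambda\sqrt{|\mathcal P||\mathcal B|}\le x/8+\sqrt{q^{s-1}x/8}<x/2 .$$
Delete these flags from $X'$. The remaining set $U$ has $|U|\ge x/2$ and $D(U)D^*(U)\le16x/q$. ∎

Call two flags $(a,B)$ and $(a',B')$, possibly equal, *linked* if $a\subseteq B'$ and $a'\subseteq B$. Thus flags $(a,B)<(a',B')$ with $a\subseteq B'$ are either adjacent or linked.

**Lemma 4.** The number of ordered linked pairs in a set $Z\subseteq\Phi$ is at most
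$$\frac{|Z|^2}{q^2}+\frac{2\lambda}{q}\sqrt{D(Z)D^*(Z)}\,|Z|+q^{s-2}|Z| .$$

*Proof.* Let $H$ be the $0/1$ point–hyperplane matrix of $Z$, and let $x$ and $z$ be its vectors of row and column sums. Then $\|x\|_2^2\le D(Z)|Z|$ and $\|z\|_2^2\le D^*(Z)|Z|$. The number of linked pairs is
$$\sum_{a,B,a',B'}H_{aB}H_{a'B'}(\rho+R_{aB'})(\rho+R_{a'B})=\rho^2|Z|^2+2\rho\,x^{\mathsf T}Rz+\operatorname{tr}\big((HR^{\mathsf T})^2\big).$$
Here $x^{\mathsf T}Rz\le\lambda\|x\|_2\|z\|_2$. By Cauchy–Schwarz, the trace is at most $\|HR^{\mathsf T}\|_F^2\le\lambda^2\|H\|_F^2=q^{s-2}|Z|$, where $\|\cdot\|_F$ is the Frobenius norm. ∎

### Random subspaces

Let $F$ be a uniformly random $d$-dimensional subspace of an $e$-dimensional space. Let $A$ and $W$ be fixed subspaces of that space, with $\dim A=r$ and $\operatorname{codim}W=t$. Then
$$\mathbb P(A\subseteq F\subseteq W)\le q^{-td-r(e-t-d)}.\tag{3}$$
Indeed, if the probability is nonzero, it equals
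$$\mathbb P(F\subseteq W)\,\mathbb P(A\subseteq F\mid F\subseteq W)=\prod_{i=0}^{d-1}\frac{q^{e-t}-q^i}{q^e-q^i}\ \prod_{i=0}^{r-1}\frac{q^d-q^i}{q^{e-t}-q^i}.$$

A flag $(a,B)$ *straddles* a subspace $F\subseteq V$ if $a\subseteq F\subseteq B$. By symmetry, for $1\le d\le s-1$, a fixed flag straddles a uniformly random $d$-dimensional subspace with probability
$$\theta_d\theta_{s-d}/|\Phi|\sim q^{1-s}.\tag{4}$$

The next lemma is the source of our codegree bounds.

**Lemma 5.** Let $u_1<\dots<u_j$ be a clique of $\Gamma$. Let $G_1\subset\dots\subset G_j$ be a uniformly random chain of subspaces of $V$ with prescribed dimensions $1\le e_1<\dots<e_j<s$. Then
$$\mathbb P(u_t\text{ straddles }G_t\text{ for all }t)\le q^{\binom j2-j(s-1)}.$$

*Proof.* Write $u_t=(a_t,B_t)$, and put $G_{j+1}=V$ and $e_{j+1}=s$. With $A_t$ as in (1), the event says that $A_t\subseteq G_t\subseteq B_t$ for all $t$.

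Reveal $G_j,\dots,G_1$ in this order, and suppose the conditions with index greater than $t$ hold. Then $G_{t+1}\not\subseteq B_t$. This is trivial for $t=j$, and for $t<j$ it holds because $a_{t+1}$ lies in $G_{t+1}$ but not in $B_t$. So $G_{t+1}\cap B_t$ has codimension $1$ in $G_{t+1}$. By (3), the $t$-th condition has conditional probability at most
$$q^{-e_t-t(e_{t+1}-1-e_t)}=q^{\,t+(t-1)e_t-te_{t+1}}.$$
The sum of these exponents telescopes to $\binom{j+1}2-js=\binom j2-j(s-1)$. ∎

## 4. Proof of Proposition 2

Put $D=D(Y)$, $D^*=D^*(Y)$ and $y=\lfloor|Y|/\ell\rfloor$. Choose subsets $Y_1,\dots,Y_\ell$ of $Y$, each of size $y$, such that every element of $Y_i$ precedes every element of $Y_{i+1}$. Since $DD^*=O(y/q)$ and $q^{s-1}=o(y)$,
$$\lambda\sqrt{DD^*}=O\big(\sqrt{q^{s-3}y}\,\big)=o(y/q).$$
So by Lemma 4, each $Z\in\{Y,Y_1,\dots,Y_\ell\}$ contains at most
$$(1+o(1))|Z|^2/q^2+q^{s-2}|Z|\tag{5}$$
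ordered linked pairs.

**The case $\ell=2$.** Apply (2) to the vector of point degrees of $Y_1$ and the vector of hyperplane degrees of $Y_2$. This shows that at least $\rho y^2-\lambda\sqrt{DD^*}\,y\sim y^2/q$ pairs $((a,B),(a',B'))\in Y_1\times Y_2$ have $a\subseteq B'$. By (5), only $o(y^2/q)$ of them are linked, and the rest are edges. Take $Q$ to be a uniformly random one of these edges.

From now on $\ell\ge3$. Then $q^s=o(y)$, so the bound (5) is $(1+o(1))|Z|^2/q^2$.

### Step 1. Choosing the chain

Let $\varepsilon=(\log q)^{-1/2}$. Define consecutive integers $d_1<d_2<\dots<d_\ell$ by requiring $\varepsilon/q<Dq^{s-d_2}/y\le\varepsilon$. As $d_{\ell-1}=d_2+\ell-3$,
$$\frac{D^*q^{d_{\ell-1}}}{y}=\frac{DD^*q^{s+\ell-3}}{y^2}\cdot\frac{y}{Dq^{s-d_2}}=O\Big(\frac1{q\log q}\Big)\cdot\frac q\varepsilon=O(\varepsilon).$$
Thus
$$Dq^{s-d_2}=o(y)\qquad\text{and}\qquad D^*q^{d_{\ell-1}}=o(y).\tag{6}$$
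By averaging, $D,D^*\ge|Y|/\theta_s\ge yq^{1-s}$. So (6) forces $d_2\ge2$ and $d_{\ell-1}\le s-2$, and all the $d_i$ lie between $1$ and $s-1$.

Let $F_1\subset\dots\subset F_\ell$ be a uniformly random chain of subspaces with $\dim F_i=d_i$. Put $\nu=yq^{1-s}$. By (4), the expected number of flags of $Y_i$ straddling $F_i$ is $(1+o(1))\nu$.

### Step 2. The second moment

For $2\le j\le\ell$ and $Z\in\{Y,Y_1,\dots,Y_\ell\}$, let $N_j(Z)$ be the number of flags of $Z$ straddling $F_j$. Two flags $(a,B)$ and $(a',B')$ both straddle $F_j$ exactly when $a+a'\subseteq F_j\subseteq B\cap B'$, and then they are linked. From (5) and (3) we obtain the following upper bounds.

| Type of linked pair | Number of pairs in $Z$ | Probability that both straddle $F_j$ |
|---|---|---|
| $a\ne a'$, $B\ne B'$ | $(1+o(1))\lvert Z\rvert^2/q^2$ | $q^{4-2s}$ |
| $a=a'$, $B\ne B'$ | $D\lvert Z\rvert$ | $q^{2-s-d_j}$ |
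| $a\ne a'$, $B=B'$ | $D^*\lvert Z\rvert$ | $q^{2-2s+d_j}$ |
| $a=a'$, $B=B'$ | $\lvert Z\rvert$ | $q^{1-s}$ |

Summing over the four types gives
$$\mathbb E\big[N_j(Z)^2\big]\le\big(|Z|q^{1-s}\big)^2\left(1+o(1)+\frac{Dq^{s-d_j}+D^*q^{d_j}+q^{s-1}}{|Z|}\right).$$
By (6), the fraction is $o(1)$ for $2\le j\le\ell-1$, and $o(q)$ for $j=\ell$. Hence
$$\operatorname{Var}N_j(Y_j)=o(\nu^2)\quad(2\le j\le\ell-1),\qquad\quad \mathbb E\big[N_j(Y)^2\big]=o(q\nu^2)\quad(2\le j\le\ell).\tag{7}$$

### Step 3. Choosing the vertices

Concentration is guaranteed only at the middle $\ell-2$ levels, so we average over the two end levels. Let $\mathcal F=(F_2,\dots,F_{\ell-1})$, and for $1\le i\le\ell$ define
$$w_i(u)=\mathbb P(u\text{ straddles }F_i\mid\mathcal F),\qquad W_i=\sum_{u\in Y_i}w_i(u).$$
Call $\mathcal F$ *good* if $W_i\ge\nu/2$ for all $i$.

**Claim.** $\mathcal F$ is good with probability $1-o(1)$.

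*Proof.* For $2\le i\le\ell-1$ we have $W_i=N_i(Y_i)$, so (7) and Chebyshev's inequality apply.

For $i=1$, let $T$ count the flags $(a,B)\in Y_1$ with $a\subseteq F_2$. Each such flag straddles at least one of the $\theta_{d_2}$ possible values of $F_1$. Indeed, if $F_2\not\subseteq B$ take $F_2\cap B$, and otherwise take any hyperplane of $F_2$ through $a$. Hence $W_1\ge T/\theta_{d_2}$.

We have $\mathbb ET=y\theta_{d_2}/\theta_s\sim yq^{d_2-s}$. Two distinct points both lie in $F_2$ with probability $\frac{\theta_{d_2}(\theta_{d_2}-1)}{\theta_s(\theta_s-1)}\le(\theta_{d_2}/\theta_s)^2$, so these events are negatively correlated. Using (6), we get $\operatorname{Var}T\le D\,\mathbb ET=o((\mathbb ET)^2)$. So with probability $1-o(1)$ we have $W_1\ge(1-o(1))y/\theta_s\ge\nu/2$.

The case $i=\ell$ is dual. Put $k=s-d_{\ell-1}$, and let $T^*$ count the flags $(a,B)\in Y_\ell$ with $F_{\ell-1}\subseteq B$. Each of them straddles at least one of the $\theta_k$ possible values of $F_\ell$, so $W_\ell\ge T^*/\theta_k$. Also $\mathbb ET^*=y\theta_k/\theta_s\sim yq^{-d_{\ell-1}}$, and $\operatorname{Var}T^*\le D^*\,\mathbb ET^*=o((\mathbb ET^*)^2)$ by (6). We conclude as before. ∎

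Now run the following experiment.

> Sample $\mathcal F$. If it is good, choose $v_1\in Y_1,\dots,v_\ell\in Y_\ell$ independently, taking $v_i=u$ with probability $w_i(u)/W_i$.

Given $\mathcal F$, the spaces $F_1$ and $F_\ell$ are independent and the others are determined. So for every $I\subseteq\{1,\dots,\ell\}$ and all $u_i\in Y_i$ $(i\in I)$,
$$
\begin{aligned}
\mathbb P(\mathcal F\text{ is good and }v_i=u_i\text{ for all }i\in I)&\le(2/\nu)^{|I|}\;\mathbb E\prod_{i\in I}w_i(u_i)\\
&=(2/\nu)^{|I|}\;\mathbb P(u_i\text{ straddles }F_i\text{ for all }i\in I).
\end{aligned}\tag{8}
$$

### Step 4. The vertices usually form a clique

Write $v_i=(a_i,B_i)$. Since $w_i(v_i)>0$ for all $i$, some chain extending $\mathcal F$ has its $i$-th member straddled by $v_i$ for every $i$. Hence $a_i\subseteq B_j$ whenever $i<j$. The $v_i$ therefore form a clique unless two of them are linked.

Fix $i<j$. We show that the expected number of linked pairs $u=(a,B)$, $u'=(a',B')$ in $Y$ such that $u$ straddles $F_i$ and $u'$ straddles $F_j$ is $o(\nu^2)$. Reveal $F_j$ first. Only pairs with $a+a'\subseteq F_j\subseteq B'$ can contribute, and they are of two kinds.

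* **Pairs with $F_j\subseteq B$.** Both flags straddle $F_j$, and $a\subseteq F_i$ has conditional probability at most $1/q$. By (7), these pairs contribute at most $\mathbb E[N_j(Y)^2]/q=o(\nu^2)$.

* **Pairs with $F_j\not\subseteq B$.** By (3) applied inside $F_j$, the flag $u$ straddles $F_i$ with conditional probability at most $q^{1-d_j}$. By (3) applied in $V$, the event $a+a'\subseteq F_j\subseteq B'$ has probability at most $q^{2-2s+d_j}$ if $a\ne a'$, and at most $q^{1-s}$ if $a=a'$. By (5) and (6), these pairs contribute at most
$$O(y^2/q^2)\,q^{3-2s}+D|Y|\,q^{2-s-d_j}=O(\nu^2)\Big(\frac1q+\frac{Dq^{s-d_j}}y\Big)=o(\nu^2).$$

Summing (8) with $I=\{i,j\}$ over linked pairs, we see that the experiment produces linked $v_i,v_j$ with probability $o(1)$. Together with the Claim, this shows that it produces a clique with probability $1-o(1)$. Let $Q$ be $\{v_1,\dots,v_\ell\}$ conditioned on this event.

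Finally, let $S$ be a set of $j$ vertices. Then $\mathbb P(S\subseteq Q)=0$ unless $S$ is a clique of the form $\{u_i:i\in I\}$ with $u_i\in Y_i$. In that case (8) and Lemma 5, applied to the chain $(F_i)_{i\in I}$, give
$$\mathbb P(S\subseteq Q)\le(1+o(1))\,(2/\nu)^j\,q^{\binom j2-j(s-1)}=O\big(q^{\binom j2}y^{-j}\big).$$
This proves Proposition 2. ∎

## 5. Proof of Theorem 1

The remaining steps are standard. We use the hypergraph container theorem in the following form. The bound on $|\mathcal C|$ comes from counting the possible fingerprints in the original statement, which are subsets of $U$ of size at most $8\ell^2p|U|$.

**Container theorem** (Campos and Samotij [6, Theorem A]). Let $\mathcal H$ be an $\ell$-uniform hypergraph on a finite set $U$, and let $0<p\le1/(8\ell^2)$. There is a family $\mathcal C$ of at most $(|U|+1)^{8\ell^2p|U|}$ subsets of $U$ with the following properties.

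1. Every independent set of $\mathcal H$ lies in some $Y\in\mathcal C$.
2. For each $Y\in\mathcal C$ there is a family $\mathcal G$ of subsets of $Y$, each of size at least $2$, such that every edge of $\mathcal H[Y]$ contains a member of $\mathcal G$ and $\sum_{S\in\mathcal G}p^{|S|}\le p|Y|$.

Put $h=q^{s+\ell-3}\log^3q$ and $m=\lceil q^{\ell/2}\log^3q\rceil$.

**One round.** Let $X\subseteq\Phi$ with $|X|\ge h$, and take $U\subseteq X$ from Lemma 3. Apply the container theorem to the hypergraph of $\ell$-cliques of $\Gamma[U]$, with $p=\kappa q^{\ell/2}/|U|=o(1)$, where $\kappa=\kappa(\ell,s)$ is a large constant.

We claim that every $Y\in\mathcal C$ has $|Y|<|U|/2$. Otherwise $Y$ satisfies both hypotheses of Proposition 2; let $Q$ be the resulting random clique. Since $\binom j2\le(j-1)\ell/2$ for $2\le j\le\ell$, taking $\kappa$ large gives
$$\mathbb P(S\subseteq Q)\le\frac{p^{|S|-1}}{2|Y|}\qquad\text{whenever }|S|\ge2 .$$
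But $Q$ always contains a member of $\mathcal G$, so
$$1\le\sum_{S\in\mathcal G}\mathbb P(S\subseteq Q)\le\frac1{2p|Y|}\sum_{S\in\mathcal G}p^{|S|}\le\frac12,$$
a contradiction.

Every $K_\ell$-free subset of $X$ lies in one of the sets $(X\setminus U)\cup Y$ with $Y\in\mathcal C$. There are $\exp(O(q^{\ell/2}\log q))$ such sets, and by the claim each has size at most $(1-\Omega(1/\log q))|X|$.

**Iteration.** Start from $X=\Phi$ and repeat this on every set of size at least $h$. After $O(\log^2q)$ rounds we have $e^{O(m)}$ sets, each of size less than $h$, and every $K_\ell$-free subset of $\Phi$ lies in one of them. So the number of $K_\ell$-free sets of size $m$ in $\Gamma$ is at most
$$e^{O(m)}(eh/m)^m\le\big(C_1q^{s+\ell/2-3}\big)^m$$
for some constant $C_1\ge1$.

**Sampling.** Keep each vertex of $\Gamma$ independently with probability $\sigma=1/(C_1q^{s+\ell/2-3})$. In expectation, at most one $K_\ell$-free set of size $m$ survives. Delete a vertex from each surviving one. The expected number of remaining vertices is at least
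$$\sigma|\Phi|-1\ge c\,q^{s-\ell/2}$$
for some constant $c>0$. So there is a $K_s$-free graph on at least $cq^{s-\ell/2}$ vertices in which every $m$ vertices span a copy of $K_\ell$.

Given a large $n$, Bertrand's postulate provides a prime $q=\Theta(n^{2/(2s-\ell)})$ with $cq^{s-\ell/2}\ge n$. Passing to an induced subgraph on exactly $n$ vertices gives
$$f_{\ell,s}(n)<m=O\big(n^{\ell/(2s-\ell)}(\log n)^3\big).$$
Enlarging the constant covers the remaining values $n\ge3$. ∎
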